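\documentclass{amsart}

\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\cc{{\mathbb C}}
\def\zz{{\mathbb Z}}
\def\qq{{\mathbb Q}}
\def\pp{{\mathbb P}}
\def\Osh{{\mathcal O}}
\def\R{{\mathcal R}}
\def\Pic{\operatorname{Pic}}
\def\MW{\operatorname{MW}}

\begin{document}

\title{On Cox rings of del Pezzo elliptic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi\colon X\to\pp^{n-1}$ be a del Pezzo elliptic fibration
of degree at most four, with $n\geq 3$. By a theorem of Laface,
Tironi and Ugaglia, $X$ has a finitely generated Cox ring exactly
when $\pi$ has a finite Mordell-Weil group. We give a short proof
which requires no classification of the fibrations. Lowering the
degree of a divisor by Geiser and Bertini involutions, we show
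that the Cox ring is always generated by the equations of finitely
many Mordell-Weil orbits of prime divisors.
\end{abstract}
\maketitle

\section*{Introduction}

Let $Y$ be a smooth complex projective variety of dimension
$n\geq 3$ with $-K_Y=(n-1)H$, where $H$ is ample and $d:=H^n\leq 4$.
Choose $n$ sections of $H$ whose common zero scheme is finite and
curvilinear. After $d$ blow-ups at points they define an elliptic
fibration $\pi\colon X\to\pp^{n-1}$. Following~\cite{ltu}, we call
$X$ a {\em del Pezzo elliptic variety} of degree $d$. We write
$\R(X)$ for its Cox ring and $\MW(\pi)$ for the Mordell-Weil group.

In~\cite{cps} Coskun and Prendergast-Smith proved the
Morrison-Kawamata cone conjecture for $X$ when the sections are
general. The following result, which allows special choices, is due
to Hausen, Laface, Tironi and Ugaglia~\cite{hltu} for $d=3$, and to
Laface, Tironi and Ugaglia~\cite[Theorem~2]{ltu} for all $d\leq 4$.

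\begin{introthm}\label{main}
For a del Pezzo elliptic variety $X$ of degree $d\leq 4$ and
dimension $n\geq 3$, the ring $\R(X)$ is finitely generated if and
only if $\MW(\pi)$ is finite.
\end{introthm}

The proof in~\cite{ltu} sorts the fibrations into more than twenty
types and finds the Mordell-Weil group of each. For the types with
finite group, it computes the Cox ring if $d\leq 2$, refers
to~\cite{hltu} if $d=3$, and determines the moving cone and its Mori
chambers if $d=4$. More recently Xu~\cite{xu} proved the cone
conjecture for a much larger class of varieties, by means of the
minimal model program. We use none of these results. We deduce
Theorem~\ref{main} from a statement which holds whether or not the
Mordell-Weil group is finite, so that this group never has to be
computed.

\begin{introthm}\label{orbits}
For every $X$ as in Theorem~\ref{main} there are finitely many prime
divisors such that the equations of their translates by $\MW(\pi)$
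generate $\R(X)$.
\end{introthm}

The idea is to move a prime divisor by birational self-maps of $X$
over $\pp^{n-1}$ until its degree is minimal. With finitely many
exceptions, a single involution then bounds its multiplicities, and
the bound places its class in one of finitely many explicit cones
with finitely generated section ring. Besides the description of $Y$,
we quote only Kawamata-Viehweg vanishing, to produce one section, and
Zariski's lemma on section rings of base point free classes.

Lowering degrees by involutions is the classical untwisting method
of Segre and Manin for del Pezzo surfaces (see~\cite{ma}). The
involutions we use are those of~\cite[Section~4.3]{ltu}. The classes
spanning our cones, the identity~\eqref{first} and the flop of the
lines through a point also occur in~\cite[Section~4]{ltu}, which
builds on~\cite{cps}. The easy implication of Theorem~\ref{main} is
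proved as in~\cite[Lemma~3.5]{hltu}. An analogue of
Theorem~\ref{orbits} for Wehler type hypersurfaces and their covering
involutions is contained in~\cite{oyz}.

The paper has four sections. Section~\ref{sec:setup} fixes the
notation and exhibits some base point free classes.
Section~\ref{sec:inv} estimates how an involution changes the degree
of a divisor, and Section~\ref{sec:cones} applies the estimate to
divisors of minimal degree. Both theorems are proved in
Section~\ref{sec:cox}.

\section{Del Pezzo elliptic varieties}
\label{sec:setup}

Let $Y$ and $H$ be as in the introduction. By the classification of
del Pezzo manifolds (see~\cite[Chapter~3]{ip}) we have
$\Pic(Y)=\zz H$. Moreover $|H|$ is base point free if $d\geq 2$, and
it embeds $Y$ as a cubic in $\pp^{n+1}$ if $d=3$ and as a complete
intersection of two quadrics in $\pp^{n+2}$ if $d=4$.

Let $V\subseteq H^0(Y,H)$ be an $n$-dimensional subspace whose base
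scheme $Z$ is finite, hence of length $d$. We assume that $Z$ is
curvilinear. This is automatic for $d\leq 3$. For $d=4$ it is the
standing assumption of~\cite{ltu} that the plane defined by $V$ is
not contained in the tangent space to $Y$ at a point of $Z$.

In suitable local coordinates the ideal of $Z$ is
$(t_1^l,t_2,\dots,t_n)$. Blowing up the origin and removing the
exceptional divisor once replaces $l$ by $l-1$. Thus $V$ is resolved
by a sequence $\sigma\colon X\to Y$ of blow-ups at points
$q_1,\dots,q_d$, possibly infinitely near. The pull-back of $H$,
again denoted by $H$, and the total transforms $E_1,\dots,E_d$ of the
exceptional divisors form a basis of $\Pic(X)$. Put
\[
 F_j:=H-E_1-\dots-E_j\quad(0\leq j\leq d),
 \qquad F:=F_d .
\]
The first $j$ points determine a subscheme $Z_j\subseteq Z$ of length
$j$, whose ideal generates $\Osh_X(-E_1-\dots-E_j)$. In particular a
basis of $V$ gives sections $x_1,\dots,x_n$ of $F$ without common
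zeros. They define $\pi\colon X\to\pp^{n-1}$, and $-K_X=(n-1)F$. The
generic fiber $X_\eta$ is an elliptic curve over $\cc(\pp^{n-1})$,
with origin given by the section $E_d$, and $\MW(\pi)$ is its group
of rational points.

The {\em degree} of a divisor $D\sim aH-\sum m_iE_i$ is $\deg D:=a$.
It is non-negative if $D$ is effective. Since $(-E_i)^n=-1$ and
products involving two different elements of the basis vanish, we have
\begin{equation}\label{numbers}
 F_j^n=d-j,\qquad
 D\cdot F_j^{n-1}=da-m_1-\dots-m_j .
\end{equation}

An ordering of the points $q_i$ is {\em admissible} if each point
comes after those to which it is infinitely near. Blow-ups at distinct
points commute, so all admissible orderings give the same $X$ and, up
to numbering, the same $E_i$. The classes $F_j$ depend on the
ordering, and everything below applies to each admissible one.

\begin{lemma}\label{free}
The class $F_j$ is base point free for $j\neq d-1$. The class
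$2F_{d-1}$ has a section $y$ with no zeros on $E_d$, and it is base
point free as well.
\end{lemma}
\begin{proof}
We know the first claim for $j=0$ and $j=d$. If $1\leq j\leq d-2$,
it suffices to see that $Z_j$ is cut out on $Y$ by linear forms. This
is clear for $j=1$. If $j=2$, then $d=4$. The line spanned by $Z_2$
is not contained in $Y$, because $V$ vanishes on it and $Z$ is finite.
As $Y$ is defined by quadrics, the line meets $Y$ exactly in $Z_2$.

The class $L:=F_{d-1}=F+E_d$ is trivial on $E_d$ and $F$ is nef, so
$L$ is nef. It is big since $L^n=1$. By the Kawamata-Viehweg
theorem~\cite[Theorem~4.3.1]{la}, the sum of $K_X$ and a nef and big
class has no higher cohomology. This applies to
$2L-E_d=K_X+(L+nF)$, so the constant $1$ on $E_d$ lifts to a section
$y$ of $2L$. Finally, $2L=2F+2E_d$ has no base points outside $E_d$.
\end{proof}

\section{Involutions}
\label{sec:inv}

In this section we consider the group $\Gamma$ of birational maps
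$\gamma\colon X\dashrightarrow X$ with $\pi\circ\gamma=\pi$. It is the
automorphism group of the curve $X_\eta$. Only finitely many of its
elements fix the origin, so $\MW(\pi)$, acting by translations, is a
subgroup of finite index.

\subsection{The action on divisors}
The next standard fact shows that $\Gamma$ permutes the prime divisors
of $X$, preserving linear equivalence and the dimensions of linear
systems.

\begin{lemma}\label{small}
Every $\gamma\in\Gamma$ is an isomorphism in codimension one.
\end{lemma}
\begin{proof}
Take birational morphisms $p,p'\colon X'\to X$, with $X'$ smooth and
projective, such that $p'=\gamma\circ p$. Since $K_X$ is a pull-back
from $\pp^{n-1}$, we have $p^*K_X\sim p'^*K_X$. Hence the ramification
divisors of $p$ and $p'$ are linearly equivalent. They are therefore
equal, because an effective exceptional divisor does not move. As $X$
is smooth, their components are exactly the prime divisors contracted
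by $p$ and by $p'$, respectively. So $p$ and $p'$ contract the same
divisors.
\end{proof}

\subsection{Geiser and Bertini involutions}
Assume $d\geq 2$ and put $k:=\lfloor d/2\rfloor$. By
Lemma~\ref{free}, the following table defines a morphism
$\varphi\colon X\to P$, where $e_2$ denotes an equation of $E_2$.
\[
\begin{array}{|c|c|c|l|}
\hline
 d & k & P & \varphi\\
\hline
 2 & 1 & \pp(1,\dots,1,2) & (e_2x_1:\dots:e_2x_n:y)\\
 3 & 1 & \pp^n & \text{projection from the point $q_1$}\\
 4 & 2 & \pp^n & \text{projection from the line spanned by $Z_2$}\\
\hline
\end{array}
\]
The $\qq$-Cartier class $A$ of $\Osh_P(1)$ satisfies $\varphi^*A=F_k$
and $A^n=(d-k)/2$. Thus $\varphi$ is generically finite of degree two,
by~\eqref{numbers}. Let $\iota$ be its birational covering involution.
The functions $x_i/x_j$ come from $P$, so that $\iota\in\Gamma$.

\begin{proposition}\label{untwist}
Let $D\sim aH-\sum m_iE_i$ be a prime divisor which is not contracted
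by $\varphi$. If $\deg\iota(D)\geq\deg D$, then
$m_1+\dots+m_k\leq ka$.
\end{proposition}
\begin{proof}
The divisor $\varphi_*D$ is defined by a form of some (weighted)
degree $c$. The projection formula gives
$cA^n=D\cdot F_k^{n-1}$, that is
\[
 \frac{c}{2}\,(d-k)=da-m_1-\dots-m_k .
\]
Pulling the form back we get an effective divisor $G\sim cF_k$. Over
a smooth neighborhood of the generic point of $\varphi(D)$, the map
$\varphi$ is a finite double cover with involution $\iota$, and there
$G$ coincides with $D+\iota(D)$. This includes the case $\iota(D)=D$.
Hence $G-D-\iota(D)$ is effective, and taking degrees we find
$c\geq\deg D+\deg\iota(D)\geq 2a$. Therefore
$a(d-k)\leq da-m_1-\dots-m_k$, as claimed.
\end{proof}

\section{Cones}
\label{sec:cones}

We now locate the classes of the divisors which have minimal degree
in their orbits. By a {\em basic cone} we mean a submonoid of
$\Pic(X)$ which is generated, for some admissible ordering, by one of
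the following lists:
\begin{enumerate}
\item[(i)] $F_0,F_1,\dots,F_d$;
\item[(ii)] $T,F_1,\dots,F_4$, where $d=4$ and $T:=H-2E_1=2F_1-F_0$.
\end{enumerate}
Each list is a basis of $\Pic(X)$, and there are finitely many basic
cones. Let $\mathcal E$ be the set of prime divisors contracted by
$\sigma$ or, when $d\geq 2$, by the morphism $\varphi$ of some
admissible ordering. These morphisms are generically finite, so
$\mathcal E$ is finite.

\begin{proposition}\label{reduction}
Every $\Gamma$-orbit of prime divisors has a member which belongs to
$\mathcal E$ or whose class lies in a basic cone.
\end{proposition}
\begin{proof}
Choose $D\sim aH-\sum m_iE_i$ of minimal degree in the orbit and
suppose $D\notin\mathcal E$. Then $m_i\geq 0$ is the multiplicity at
$q_i$ of the strict transform of the hypersurface $\sigma(D)$.
Multiplicities do not increase when a point is blown up. Hence sorting
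the points by multiplicity, and keeping the old order in case of ties,
gives an admissible ordering with
$m_1\geq\dots\geq m_d\geq m_{d+1}:=0$. We have
\begin{equation}\label{first}
 D\sim(a-m_1)F_0+\sum_{j=1}^d(m_j-m_{j+1})F_j ,
\end{equation}
so we are done if $m_1\leq a$. This inequality holds for $d=1$ because
$a-m_1=D\cdot F^{n-1}\geq 0$, and for $d=2,3$ by
Proposition~\ref{untwist}. If $d=4$ and $m_1>a$, we substitute
$F_0=2F_1-T$ and get
\[
 D\sim(m_1-a)T+(2a-m_1-m_2)F_1+\sum_{j=2}^4(m_j-m_{j+1})F_j .
\]
The coefficient of $F_1$ is non-negative by Proposition~\ref{untwist},
so the class of $D$ lies in a cone of type (ii).
\end{proof}

\section{Cox rings}
\label{sec:cox}

In this section we show that the basic cones have finitely generated
section rings, and then we prove the two theorems. Fix a group of
divisors which maps isomorphically onto $\Pic(X)$, and use it to
identify sections with rational functions. For a submonoid
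$M\subseteq\Pic(X)$ we obtain integral domains
\[
 \R(M):=\bigoplus_{L\in M}H^0(X,L)
 \ \subseteq\
 \R(X):=\bigoplus_{L\in\Pic(X)}H^0(X,L).
\]
Each effective divisor has an {\em equation} in $\R(X)$, unique up to
a scalar, and the equations of the prime divisors generate $\R(X)$.
Changing the group of divisors changes $\R(X)$ by an isomorphism which
respects equations (see~\cite[Section~1.4]{adhl}). By
Lemma~\ref{small}, every $\gamma\in\Gamma$ therefore gives an
automorphism of $\R(X)$ which sends an equation of $D$ to an equation
of $\gamma(D)$, for all $D$.

We will use Zariski's lemma (\cite{za}, see
also~\cite[Lemma~2.8]{hk}): if $L_1,\dots,L_r$ are base point free
line bundles on a projective variety $W$, then the algebra
$\bigoplus_{a_i\geq 0}H^0(W,\sum a_iL_i)$ is finitely generated.

\begin{proposition}\label{fg}
The algebra $\R(M)$ is finitely generated for every basic cone $M$.
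\end{proposition}
\begin{proof}
It is enough to treat $\R(2M)$. Indeed, $M$ is generated by a basis of
$\Pic(X)$, and the parities of the coordinates split $\R(M)$ into
$2^{d+1}$ modules over $\R(2M)$. Each non-zero one embeds into
$\R(2M)$, through multiplication by any of its non-zero elements.
So $\R(M)$ is a finite module over $\R(2M)$ if the latter is
noetherian. For type (i) we conclude by Lemma~\ref{free} and Zariski's
lemma.

For type (ii) we apply Zariski's lemma on another model of $X$. As $Y$
is smooth at $q_1$, there are coordinates $(s:z_1:\dots:z_n:u:v)$ in
which $q_1=(1:0:\dots:0)$ and $Y$ is given by
\[
 su=f(z,u,v),\qquad sv=g(z,u,v),
\]
with $f$ and $g$ quadratic forms. The projection from $q_1$ is the
morphism $\psi\colon X\to\pp^{n+1}$ defined by $F_1$. It is birational
onto its image, since $s=f/u$. Put
\[
 B:=\{u=v=f=g=0\}\subseteq\pp^{n+1},\qquad
 N:=\psi^{-1}(B),\qquad U:=X\setminus N .
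\]

First we check that $T$ has no base points on $U$. Let $e_1$ be an
equation of $E_1$ and let a tilde denote the pull-back of a form via
$\psi$. Then $s\tilde u=e_1\tilde f$ and $s\tilde v=e_1\tilde g$.
Since $s$ has no zeros on $E_1$, there are sections $u_0,v_0$ of $T$
with
\[
 \tilde u=e_1u_0,\qquad \tilde f=su_0,\qquad
 \tilde v=e_1v_0,\qquad \tilde g=sv_0 .
\]
Thus the common zeros of $u_0$ and $v_0$ lie in $N$.

Next let $\rho\colon X\to\Pi$ be the morphism to a product of four
projective spaces defined by $F_1,F_2,2F_3,F_4$, so that its first
component is $\psi$. We claim that
\begin{equation}\label{dims}
 \dim N\leq n-2,\qquad \dim\rho(N)\leq n-3 .
\end{equation}
The cone over $B$ with vertex $q_1$ is $Y\cap\{u=v=0\}$. It has
dimension at most $n-2$, because $\Pic(Y)=\zz H$ forces all hyperplane
sections of $Y$ to be prime. Hence $\dim B\leq n-3$. A point $b\in B$
corresponds to a line of $Y$ through $q_1$. Since $Z$ is finite, some
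element of $V$, viewed as a linear form on $\pp^{n+1}$, is non-zero at
$b$. Its pull-back via $\psi$ vanishes on $E_2+E_3+E_4$. So
$\psi^{-1}(b)$ misses this divisor and is just the strict transform of
the line. The classes $F_1,\dots,F_4$ are all trivial on it, so it is
contracted by $\rho$. This proves~\eqref{dims}.

Now let $W$ be the normalization of the closure of the image of
\[
 (\rho,(u_0:v_0))\colon U\longrightarrow\Pi\times\pp^1 ,
\]
and let $W^\circ\subseteq W$ be the open subset lying over
$\pp^{n+1}\setminus B$. The induced morphism $U\to W^\circ$ is
birational, and it is proper because $U$ is proper over
$\pp^{n+1}\setminus B$. The complement $W\setminus W^\circ$ is finite
over $\rho(N)\times\pp^1$. By~\eqref{dims}, both $X\setminus U$ and
$W\setminus W^\circ$ have codimension at least two.

The five factors of $\Pi\times\pp^1$ give base point free line bundles
on $W$ which pull back to $F_1,F_2,2F_3,F_4,T$ on $U$. Every $L\in 2M$
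is a non-negative integral combination of these five classes. If $L_W$
is the same combination on $W$, then normality gives
\[
 H^0(X,L)=H^0(U,L)=H^0(W^\circ,L_W)=H^0(W,L_W),
\]
compatibly with products. Zariski's lemma, applied to the bundles
$L_W$ given by the five generators of $2M$, shows that $\R(2M)$ is
finitely generated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{orbits}]
By Proposition~\ref{fg} we can choose finitely many homogeneous
generators of $\R(M)$ for each basic cone $M$. Let $\mathcal S$ be the
finite set formed by the prime components of their divisors and by the
elements of $\mathcal E$. Let $R\subseteq\R(X)$ be the subalgebra
generated by the equations of the divisors in $\Gamma\mathcal S$. It
contains $\R(M)$ for every basic cone $M$. So, by
Proposition~\ref{reduction}, it contains an equation of some member of
each $\Gamma$-orbit of prime divisors. As $R$ is preserved by the
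automorphisms coming from $\Gamma$, it contains the equations of all
prime divisors, and thus $R=\R(X)$. Finally, $\Gamma\mathcal S$ is a
finite union of $\MW(\pi)$-orbits, since $\MW(\pi)$ has finite index
in $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\MW(\pi)$ is finite, then so is the set of generators given by
Theorem~\ref{orbits}. Conversely, let $f_1,\dots,f_r$ be non-zero
homogeneous generators of $\R(X)$ and let $D$ be a translate of $E_d$
by $\MW(\pi)$. By Lemma~\ref{small} we have $h^0(X,D)=h^0(X,E_d)=1$, so
some monomial in the $f_i$ is an equation of $D$. Since $D$ is prime,
it is the divisor of one of the $f_i$. Distinct elements of $\MW(\pi)$
give distinct translates of $E_d$, as one sees on $X_\eta$. Hence
$\MW(\pi)$ has at most $r$ elements.
\end{proof}

\end{document}
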